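\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}

\title{From Dirichlet to Poincar\'e and Nash: A Short Proof of Recurrence
and Collapse in Zero-Sum Replicator Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Replicator dynamics in a zero-sum evolutionary game has two possible long-run
behaviors. Boone and Piliouras showed that it is Poincar\'e recurrent exactly
when the game has an interior Nash equilibrium, and that otherwise every
interior orbit loses the actions that no equilibrium uses. They also
characterized the games in which the dynamics conserves volume. We prove these
results from two short lemmas. The first computes a divergence one pair of
actions at a time. It gives the volume criterion and shows that a Dirichlet
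distribution is invariant, so that recurrence is immediate. The second turns
the cumulative play along an orbit into an exact equilibrium by one orthogonal
projection. It gives the collapse without the minimax theorem, strict
complementarity or a Lyapunov function. Both lemmas hold for zero-sum
polymatrix games with self-loops. We also obtain periodicity for three actions
without the Poincar\'e--Bendixson theorem.
\end{abstract}

\section{Introduction}

Under replicator dynamics, an action gains weight at the rate by which it
outperforms the average. Biologists read this rule as natural selection within
a population, and computer scientists read it as multiplicative weights run in
continuous time \cite{HS,Sandholm}. In zero-sum games its time averages
approach the set of Nash equilibria, but its orbits need not. In
Rock-Paper-Scissors they circle the equilibrium forever.

Boone and Piliouras \cite{BP} described the orbits for any number of actions.
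Their main theorem \cite[Theorem~7]{BP} says that a one-player game conserves
volume in cumulative payoff space if and only if it is equivalent to a zero-sum
game. Such a game is Poincar\'e recurrent if and only if it has an interior
equilibrium. Without one, interior orbits collapse to the face spanned by an
equilibrium of maximal support. They extend the volume criterion, and
recurrence in the presence of an interior equilibrium, to polymatrix games with
self-loops \cite[Theorems~4 and~5]{BP}.

The proofs known to us share a plan. For recurrence, one moves to logarithmic
coordinates and shows that the transformed vector field conserves volume. One
then bounds its orbits by a conserved Kullback--Leibler divergence, applies
Poincar\'e's theorem and moves back. For collapse, one uses the
Kullback--Leibler divergence from a special equilibrium as a Lyapunov function.
This equilibrium must be \emph{strictly complementary}: every action outside
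its support must be a strictly worse reply to it. Its existence is the real
content of that half of the theorem, and it is imported from linear
programming duality.

\medskip\noindent
{\bf Our results.} We prove the main theorem of \cite{BP}, together with its
polymatrix extensions, by a shorter route (Theorem~\ref{main}). Beyond calculus
and linear algebra, we use only Liouville's formula and Poincar\'e's theorem
for finite measures.

First, we split the vector field into exchanges of weight between two actions.
The divergence of each exchange can be read off directly on the strategy space
(Lemma~\ref{divergence}). This one formula gives both directions of the volume
criterion (Theorem~\ref{volume}) and a \emph{finite} invariant measure
(Theorem~\ref{recurrence}). There is no transformed vector field to
differentiate, and no orbit to keep away from the boundary.

Second, we build an equilibrium from the orbit instead of choosing one in
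advance. The actions that an orbit plays for an infinite total time form the
support of an equilibrium (Lemma~\ref{projection}), and all other actions
vanish (Theorem~\ref{collapse}). This argument does not even assume that an
equilibrium exists. It covers any number of players, whereas \cite{BP} proves
collapse for one. Finally, a cross product identity gives periodicity for three
actions (Theorem~\ref{cycles}).

\section{Related work}

{\bf Recurrence and volume conservation.}
Akin and Losert \cite{AL} found the constants of motion of zero-sum
evolutionary games, and conserved volumes for replicator dynamics are classical
\cite{HS,Sandholm}. The plan for recurrence described above is used by
Piliouras and Shamma \cite{PS}, by Mertikopoulos, Papadimitriou and Piliouras
\cite{MPP} and in \cite{BP}. Skoulakis et al.\ \cite{SFSPR} carry it to rescaled
zero-sum games. Conservation laws have also been approached through Poisson
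structures \cite{AD} and through the Shahshahani metric \cite{LMP}. The pairwise
form of the vector field that we use is its familiar interpretation as
imitation \cite{Sandholm}.

\medskip\noindent
{\bf Game dynamics as statistical mechanics.}
Weighting a conserved volume by a function of a conserved quantity is Gibbs'
canonical ensemble, which Kerner \cite{Kerner} brought to Volterra's equations.
Our invariant measure is of this kind. The closest precedent is due to Hofbauer
and Imhof \cite[Theorem~3.6 and Corollary~3.12]{HI}. Working in logarithmic
coordinates, they determine when a density $\prod_\alpha x_\alpha^{p_\alpha-1}$
is invariant for the one-population \emph{stochastic} replicator dynamics.
Lemma~\ref{divergence} is a deterministic counterpart for several players, with
a direct proof.

\medskip\noindent
{\bf Collapse and linear programming.}
The collapse theorem for one player originates in \cite{AL}. The proof in
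\cite{BP} reduces it to the two-player result of \cite{MPP}, which rests on
Farkas' lemma. The shortest earlier proof we know is that of Knebel et al.\
\cite{KWKF}. It also shows that the vanishing frequencies are integrable, and
it starts from the strictly complementary equilibrium supplied by Tucker's
theorem \cite{Tucker}. Our argument borrows two ideas. One is that a regret
bound makes average play an approximate equilibrium \cite{FS}. The other is
that an approximate solution of linear inequalities can be moved to an exact
one. This underlies Hoffman's bound \cite{Hoffman} and the projection step that
terminates interior-point methods \cite{MY}. We prove directly what we need of
both ideas. We have not seen them combined to prove collapse.

\section{Preliminaries and definitions}

\subsection{Polymatrix games with self-loops}

Players $i=1,\dots,N$ have disjoint, finite, non-empty action sets $\Act_i$,
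with union $\Act$. The \emph{strategy space} $\X$ consists of the vectors
$x\in\R^{\Act}_{\ge0}$ with $\sum_{\alpha\in\Act_i}x_\alpha=1$ for each $i$.
Its vertices are the \emph{pure profiles}, and a point is \emph{interior} if
all its coordinates are positive. A \emph{polymatrix game} is a matrix
$A\in\R^{\Act\times\Act}$ with blocks $A^{i,j}$. The blocks $A^{i,i}$ are the
self-loops, or \emph{diagonal games}. Evolutionary games are the case $N=1$.

The \emph{excess payoff} of an action $\alpha\in\Act_i$ is
\[
  g_\alpha(x)=(Ax)_\alpha-\sum_{\beta\in\Act_i}x_\beta(Ax)_\beta ,
\]
and $p\in\X$ is a \emph{(Nash) equilibrium} if $g_\alpha(p)\le0$ for all
$\alpha$. Since $\sum_{\alpha\in\Act_i}x_\alpha g_\alpha(x)=0$ on $\X$, an
interior equilibrium satisfies $g(p)=0$.

The game is \emph{zero-sum} if $A^T=-A$. In that case $x\cdot Ax=0$, so
\begin{equation}\label{skew}
  q\cdot g(x)=q\cdot Ax=-\,x\cdot g(q)\qquad\text{for all }q,x\in\X .
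\end{equation}
The maximum of $q\cdot g(p)$ over pure profiles $q$ is
$\sum_i\max_{\alpha\in\Act_i}g_\alpha(p)$, and each term of this sum is
non-negative. Hence, in a zero-sum game,
\begin{equation}\label{nash}
  p\in\X\text{ is an equilibrium}
  \iff q\cdot Ap\le0\text{ for every pure profile }q .
\end{equation}

Adding a constant to a column of a block does not change $g$. Games related by
such additions are called \emph{equivalent}. Equilibria and dynamics depend only
on $g$, so results on zero-sum games hold for all games equivalent to them. This
includes games with constant-sum edges and antisymmetric self-loops.

\subsection{Replicator dynamics}

\emph{Replicator dynamics} is the equation $\dot x=\xi(x)$, where
$\xi_\alpha(x)=x_\alpha g_\alpha(x)$. Its flow $\phi^t$ on $\X$ is smooth, is
defined for all $t\in\R$, and preserves the interior. For $p\in\R^{\Act}$ write
$x^p=\prod_\alpha x_\alpha^{p_\alpha}$. Along an interior orbit,
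\begin{equation}\label{monomial}
  \frac{d}{dt}\ln x^p=p\cdot g(x).
\end{equation}

Let $dx$ be Lebesgue measure on the affine hull of $\X$, in the coordinates
obtained by dropping the first action of each player. On the interior, put
\[
  \rho_p(x)=\prod_{\alpha\in\Act}x_\alpha^{p_\alpha-1}.
\]
Two cases of this density will matter.

If $p$ is an interior point of $\X$, then $\rho_p\,dx$ has finite mass
$\prod_\alpha\Gamma(p_\alpha)$, by Dirichlet's integral. After normalization it
is a product of \emph{Dirichlet distributions}, one for each player.

If $p=0$, then $\rho_0\,dx$ is the volume of \emph{cumulative payoff space}.
This space has coordinates $y_\alpha=\ln(x_\alpha/x_1)$, $2\le\alpha\le n$, for
each player with actions $1,\dots,n$. The Jacobian determinant for that player
is indeed
\[
  \det\Big(\frac{\delta_{\alpha\beta}}{x_\alpha}+\frac1{x_1}\Big)_{\alpha,\beta\ge2}
  =\frac{1}{x_2\cdots x_n}\Big(1+\frac{x_2+\dots+x_n}{x_1}\Big)
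  =\frac1{x_1\cdots x_n}.
\]

\subsection{Tools from dynamical systems}

\paragraph{Liouville's formula.}
Divergences are taken in the affine hull of $\X$. If $v$ is a constant vector
parallel to this hull, then $\dv(fv)$ is the directional derivative
$\partial_vf$. For a smooth density $\rho$ on the interior and a compact subset
$K$ of the interior,
\[
  \frac{d}{dt}\int_{\phi^t(K)}\rho\,dx=\int_{\phi^t(K)}\dv(\rho\,\xi)\,dx .
\]
So $\rho\,dx$ is invariant if and only if $\dv(\rho\,\xi)=0$. We say that it is
\emph{conserved on an open set $U$} if the left side vanishes at $t=0$ for every
compact $K\subset U$. This amounts to $\dv(\rho\,\xi)=0$ on $U$.

\paragraph{Poincar\'e recurrence.}
A point $x$ is \emph{recurrent} if $\phi^{t_k}(x)\to x$ for some
$t_k\to+\infty$. Its orbit then returns, at arbitrarily late times, to every
open set that it meets. The dynamics is \emph{Poincar\'e recurrent} if
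Lebesgue-almost every point of $\X$ is recurrent.

\begin{theorem}[Poincar\'e, see \cite{Barreira}]\label{poincare}
If a continuous flow on a compact metric space preserves a finite Borel measure
$\mu$, then $\mu$-almost every point is recurrent.
\end{theorem}

\section{Volume conservation: One formula for both directions}

\begin{theorem}\label{volume}
For a polymatrix game, the following are equivalent.
\begin{enumerate}
\item[(i)] The flow conserves volume in cumulative payoff space.
\item[(ii)] It conserves this volume on some non-empty open set.
\item[(iii)] Every diagonal game is the sum of an antisymmetric matrix and a
matrix with constant columns.
\end{enumerate}
\end{theorem}

The idea is that an exchange of weight between actions $\alpha$ and $\beta$
carries the factor $x_\alpha x_\beta$. This factor cancels the only part of
$\rho_0$ that the exchange can alter. Let $e_\alpha$ be the standard basis
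vectors, and let $\sum_{\alpha\sim\beta}$ run over unordered pairs of distinct
actions of the same player. Put
\[
  c_{\alpha\beta}=(e_\alpha-e_\beta)\cdot A(e_\alpha-e_\beta)
  =A_{\alpha\alpha}+A_{\beta\beta}-A_{\alpha\beta}-A_{\beta\alpha}.
\]

\begin{lemma}\label{divergence}
For every polymatrix game and every $p\in\R^{\Act}$,
\[
  \dv(\rho_p\,\xi)
  =\rho_p\Big(p\cdot g(x)+\sum_{\alpha\sim\beta}c_{\alpha\beta}\,x_\alpha x_\beta\Big).
\]
\end{lemma}

\begin{proof}
For $\alpha\in\Act_i$ we have
$g_\alpha(x)=\sum_{\beta\in\Act_i}x_\beta\,(e_\alpha-e_\beta)\cdot Ax$. Therefore
\[
  \rho_0\,\xi=\sum_{\alpha\sim\beta}
  \big[\rho_0\,x_\alpha x_\beta\big]\,
  \big[(e_\alpha-e_\beta)\cdot Ax\big]\,(e_\alpha-e_\beta).
\]
Differentiate the coefficient of $e_\alpha-e_\beta$ in the direction
$e_\alpha-e_\beta$. The first bracket has derivative zero, because it depends on
neither $x_\alpha$ nor $x_\beta$. The second has derivative $c_{\alpha\beta}$.
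This proves the case $p=0$. Since $\rho_p=x^p\rho_0$, the product rule and
\eqref{monomial} give the general case.
\qed\end{proof}

\begin{proof}[Theorem~\ref{volume}]
Condition (iii) says that $(A_{\alpha\beta}-A_{\beta\beta})_{\alpha,\beta\in\Act_i}$
is antisymmetric for each $i$. In other words, $c_{\alpha\beta}=0$ for all
$\alpha\sim\beta$. By Lemma~\ref{divergence} with $p=0$ this implies (i), and
(i) implies (ii).

Under (ii), the polynomial $\sum_{\alpha\sim\beta}c_{\alpha\beta}x_\alpha x_\beta$
vanishes on a non-empty open subset of the affine hull of $\X$, hence on all of
it. Let one player mix $\alpha$ and $\beta$ equally while the others play pure
actions. The value of the polynomial there is $c_{\alpha\beta}/4$, so (iii)
holds.
\qed\end{proof}

\begin{remark}
Of the payoffs that a player receives from the other players, we used only that
their value for each action is independent of her own mixed strategy. So
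Theorem~\ref{volume} holds, with the same proof, for any normal form game with
self-loops added. This is the extension noted in \cite{BP}.
\end{remark}

\section{Limit behavior: Recurrence or collapse to the boundary}

\subsection{An interior equilibrium gives a finite invariant measure}

\begin{theorem}\label{recurrence}
Let $p$ be an interior equilibrium of a zero-sum polymatrix game. Then $x^p$ is
a constant of motion, the measure $\rho_p\,dx$ is invariant, and replicator
dynamics is Poincar\'e recurrent.
\end{theorem}

\begin{proof}
By \eqref{skew}, $p\cdot g(x)=-\,x\cdot g(p)=0$, so $x^p$ is constant by
\eqref{monomial}. Antisymmetry also gives $c_{\alpha\beta}=0$, so
$\rho_p\,dx$ is invariant by Lemma~\ref{divergence}. This measure is finite and
has the same null sets in $\X$ as Lebesgue measure. Apply
Theorem~\ref{poincare}.
\qed\end{proof}

\subsection{Actions outside all equilibria vanish}

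Let $E$ be the set of actions that have positive weight in at least one
equilibrium.

\begin{theorem}\label{collapse}
Let $x(t)$ be an interior orbit in a zero-sum polymatrix game. For every
$\alpha\notin E$ we have $\int_0^\infty x_\alpha(t)\,dt<\infty$, and
$x_\alpha(t)\to0$ as $t\to+\infty$.
\end{theorem}

We study the \emph{cumulative play} $X(t)=\int_0^tx(s)\,ds$. It satisfies the
linear inequalities \eqref{nash} up to a bounded error. The usual next step is
to divide by $t$ and take a limit, but that loses track of any coordinate that
grows sublinearly. We remove the error by a projection instead.

\begin{lemma}\label{projection}
Under the same assumptions, $S=\{\alpha: X_\alpha(t)\to+\infty\}$ is the support
of an equilibrium.
\end{lemma}

\begin{proof}
Let $V$ be the space of vectors $v\in\R^{\Act}$ for which
$\sum_{\alpha\in\Act_i}v_\alpha$ does not depend on $i$. It contains $X(t)$.
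Consider the finitely many linear forms on $V$ given by
\[
  v\mapsto v_\alpha\quad(\alpha\in\Act),\qquad\qquad
  v\mapsto-\,q\cdot Av\quad(q\text{ a pure profile}).
\]
By \eqref{nash}, a non-zero $v\in V$ at which all these forms are non-negative
is a positive multiple of an equilibrium. Each form is bounded below along
$X(t)$ for $t\ge0$. Indeed $X_\alpha(t)\ge0$, and \eqref{skew} and
\eqref{monomial} give
\[
  -\,q\cdot AX(t)=\ln x(0)^q-\ln x(t)^q\ \ge\ \ln x(0)^q .
\]
So we can choose times $t_k\to+\infty$ such that, along $X(t_k)$, each form
either stays bounded or tends to $+\infty$.

Let $B$ be the set of forms that stay bounded, and let $W\subseteq V$ be their
common kernel. Write $X(t_k)=w_k+r_k$, with $w_k\in W$ and
$r_k\in V\cap W^\perp$. The function $\sum_{\ell\in B}|\ell(\cdot)|$ is a norm
on $V\cap W^\perp$, and $\ell(r_k)=\ell(X(t_k))$ for $\ell\in B$. Hence the
sequence $(r_k)$ is bounded.

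It follows that $\ell(w_k)\to+\infty$ for each form $\ell\notin B$, while
$\ell(w_k)=0$ for $\ell\in B$. Since $X_\alpha$ is increasing, the form
$v\mapsto v_\alpha$ lies outside $B$ exactly when $\alpha\in S$. For large $k$,
then, all the forms are non-negative at $w_k$, and $w_k$ has support $S$.
Finally $S$ is non-empty, because the coordinates of $X(t)$ sum to $Nt$. So
$w_k$ is a positive multiple of an equilibrium with support $S$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{collapse}]
Lemma~\ref{projection} gives $S\subseteq E$, so $x_\alpha$ is integrable on
$[0,\infty)$ for $\alpha\notin E$. As $g$ is bounded on $\X$, the derivative
$\dot x_\alpha=x_\alpha g_\alpha(x)$ is integrable too. Thus $x_\alpha(t)$ has a
limit, and integrability forces this limit to be zero.
\qed\end{proof}

We can now assemble the full classification.

\begin{theorem}\label{main}
Consider replicator dynamics in a polymatrix game with self-loops.
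\begin{enumerate}
\item[(a)] Volume in cumulative payoff space is conserved if and only if every
diagonal game is equivalent to a zero-sum game.
\item[(b)] Suppose that the game is equivalent to a zero-sum game. Then the
dynamics is Poincar\'e recurrent if and only if there is an interior
equilibrium. If there is none, every interior orbit converges to the proper
face of $\X$ spanned by the support of an equilibrium of maximal support.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is contained in Theorem~\ref{volume}. For (b) we may assume $A^T=-A$.
If there is an interior equilibrium, Theorem~\ref{recurrence} gives recurrence.

Suppose there is none. The set of equilibria is non-empty by
Lemma~\ref{projection} and convex by \eqref{nash}. By averaging, the equilibria
of maximal support have support $E$, and so $E\ne\Act$. By
Theorem~\ref{collapse}, all limit points of an interior orbit lie in the face
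$\{x\in\X: x_\alpha=0\text{ for }\alpha\notin E\}$. In particular, no interior
point is recurrent.
\qed\end{proof}

For $N=1$ the condition in (a) is the hypothesis of (b), and
Theorem~\ref{main} is exactly \cite[Theorem~7]{BP}. Theorem~\ref{volume} contains
\cite[Theorems~2--4]{BP}, and Theorem~\ref{recurrence} contains
\cite[Theorem~5]{BP}. Part (b) contains \cite[Theorem~6]{BP}, where the
equilibrium is to be taken of maximal support.

\section{Cycles with three actions}

For three actions, recurrence sharpens to periodicity. This goes back to
Zeeman's study of the phase portraits \cite{Zeeman}. It is proved in
\cite[Theorem~9]{BP} with the Poincar\'e--Bendixson and Jordan curve theorems,
and Yin, Chen and Sinopoli \cite{YCS} treat four actions. Here it suffices to
follow the angle of the orbit around the equilibrium.

\begin{theorem}\label{cycles}
In a one-player zero-sum game with three actions and an interior equilibrium
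$p$, every interior orbit is a rest point or a cycle.
\end{theorem}

\begin{proof}
Here $g(x)=Ax$. We may assume $A\ne0$ and $x(0)\ne p$, since otherwise the orbit
is a rest point. An antisymmetric $3\times3$ matrix acts as a cross product, and
$Ap=0$. So $Ax=\lambda\,p\times x$ for some $\lambda\ne0$, and at every interior
point $x\ne p$,
\begin{equation}\label{angle}
  \lambda\det(p,\,x-p,\,\dot x)=Ax\cdot\dot x=\sum_\alpha x_\alpha(Ax)_\alpha^2>0 .
\end{equation}
Take polar coordinates $(r,\theta)$ centered at $p$ in the plane of $\X$. The
left side of \eqref{angle} is a fixed non-zero multiple of $r^2\dot\theta$.

By Theorem~\ref{recurrence}, the orbit stays in
$K=\{z\in\X: z^p=x(0)^p\}$, a compact subset of the interior. On the interior of
$\X$, the function $\ln z^p$ is strictly concave with a critical point at $p$.
It therefore decreases strictly along each ray from $p$. So $K$ avoids $p$ and
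meets each such ray at most once. By \eqref{angle} and compactness,
$\dot\theta$ has constant sign and is bounded away from zero on $K$. The orbit
thus completes a full turn in finite time. It is then on its initial ray, hence
at its initial point.
\qed\end{proof}

Conversely, an interior cycle cannot converge to the boundary. By
Theorem~\ref{main}, a zero-sum game that has one has an interior equilibrium.

\end{document}
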